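\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\V{\mathcal V}
\def\Leb{\mathcal L^1}
\def\HH{\mathsf H}
\def\II{\mathsf I}
\def\hde{\dim_{\mathcal H}(E)}
\def\spt{\operatorname{spt}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{On volumes determined by spanning subsets of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $E\subset\R^d$, let $\V(E)=\{\det(x^1,\dots,x^d):x^j\in E\}$. We show that if a Borel set $E\subset\R^3$ has Hausdorff dimension greater than $\frac32$, then $\V(E)$ has positive Lebesgue measure unless $E$ lies in a plane through the origin. For sets that span $\R^d$, the critical dimension lies between $2-\frac1{\sqrt d}$ and $2-\frac1{6\sqrt d}$. When all but one of the vectors are pinned, it is exactly $2-\frac1d$.
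\end{abstract}

\maketitle

\section{Introduction}

Erd\H os type problems ask how many values a geometric quantity must take on a large finite set. In their continuous counterparts, cardinality is replaced by Hausdorff dimension, and one looks for a set of values of positive Lebesgue measure. The model is Falconer's distance problem \cite{Fal85}, for which a proof of the conjectured threshold $\frac d2$ was recently announced \cite{OAI}. (Below, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the scales involved.)

This paper concerns volumes. The \emph{volume set} of a Borel set $E\subset\R^d$, $d\ge2$, is
$$\V(E)=\{\det(x^1,\dots,x^d):x^j\in E\}.$$
Let $s_\V(d)$ be the infimum of those $s$ for which $\hde>s$ forces $\Leb(\V(E))>0$. Erdo\u gan, Hart and Iosevich \cite{EHI} proved that $s_\V(2)\le\frac32$. In three dimensions, Greenleaf, Iosevich and Mourgoglou obtained the following.

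\begin{theorem}\label{old}\cite{GIM} If $E\subset[0,1]^3$ and $\hde>\frac{13}5$, then $\Leb(\V(E))>0$.
\end{theorem}

Greenleaf, Iosevich and Taylor \cite{GIT} later obtained nonempty interior above $d-1+\frac1d$, which is $\frac73$ in $\R^3$. For simplices with all $d+1$ vertices in $E$, Shmerkin and Yavicoli \cite{SY} obtained positive measure above the sharp threshold $d-1$, improving on \cite{GGIP}. Refinements and extensions to lower dimensional simplices are in \cite{BFIOP}.

A hyperplane through the origin shows that $s_\V(d)\ge d-1$. We shall see that this remains the only obstruction far below dimension $d-1$. Call $E$ \emph{spanning} if its linear span is $\R^d$, that is, if $\V(E)$ contains a nonzero number. Define $s^*_\V(d)$ in the same way as $s_\V(d)$, but for spanning sets only. We prove four theorems, of which the first replaces $\frac{13}5$ by $\frac32$.

\begin{theorem}\label{three} Let $E\subset\R^3$ be a Borel set with $\hde>\frac32$. Then $\Leb(\V(E))>0$ if and only if $E$ is spanning.
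\end{theorem}

In higher dimensions the threshold stays below $2$.

\begin{theorem}\label{high} Let $E\subset\R^d$, $d\ge2$, be a spanning Borel set with $\hde>2-\frac1{6\sqrt d}$. Then $\Leb(\V(E))>0$.
\end{theorem}

If only one vector is allowed to vary, the threshold can be found exactly.

\begin{theorem}\label{pinned} Let $E\subset\R^d$, $d\ge2$, be a spanning Borel set with $\hde>2-\frac1d$. Then there are $x^2,\dots,x^d\in E$ such that
$$\Leb(\{\det(y,x^2,\dots,x^d):y\in E\})>0.$$
This conclusion fails for some spanning compact set of dimension $2-\frac1d$.
\end{theorem}

Thus neither Thm. \ref{three} nor, for $d>36$, Thm. \ref{high} can be proved by finding one good projection of $E$. The last result shows that the order $d^{-1/2}$ in Thm. \ref{high} is correct.

\begin{theorem}\label{example} For every $d\ge2$ there is a spanning compact set $E\subset\R^d$ with $\hde\ge2-\frac1{\sqrt d}$ and $\Leb(\V(E))=0$.
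\end{theorem}

In summary,
$$1.42<s^*_\V(3)\le\frac32,\qquad 2-\frac1{\sqrt d}\le s_\V^*(d)\le2-\max\Big\{\frac1d,\frac1{6\sqrt d}\Big\},$$
so $2$ is the best threshold that is valid in all dimensions. A set of dimension greater than $d-1$ is spanning, so $s_\V(d)=d-1$ for $d\ge3$; this much also follows from classical projection theorems. In the plane the same formula is false, since $s_\V(2)\ge2-\frac1{\sqrt2}$.

\begin{remark} We have not determined $s^*_\V(d)$ exactly for any $d$. It is natural to ask whether it equals $2-\frac1{\sqrt d}$.
\end{remark}

We use two deep results. The first is the thin hyperplane theorem of Bright, Ortiz and Zakharov \cite{BOZ}, which rests on \cite{OSW,Ren}. The positive half of Thm. \ref{pinned} follows quickly from it and an exceptional set estimate, a combination used for simplices in \cite{BFIOP}. The second is the Furstenberg set estimate of Ren and Wang \cite{RW}, which we apply on many ranges of scales in the manner of \cite{KS,OS}. Shannon inequalities were used for related problems in \cite{MO}. The examples develop Falconer's lattice construction \cite{Fal85} and the train tracks discussed in \cite{GIOW}.

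\section{Proof of Theorem \ref{example}}

Write $I_t(\nu)=\iint|x-y|^{-t}d\nu(x)d\nu(y)$, and identify a measure with its density. Let $U$ be the open ball of radius $\frac1{10}$ about $(\frac52,\dots,\frac52)$. The following lemma lets us work at one scale at a time.

\begin{lemma}\label{glue} Let $0<s_1<s_2<\dots$ tend to $s^*<d$, and let $\mathcal K_n$ be families of compact sets. Suppose that, for each $n$, every nonnegative $f\in C_c(U)$ is a weak limit of nonnegative $f_k\in C_c(U)$ with
$$\spt f_k\subset\spt f,\qquad\spt f_k\in\mathcal K_n,\qquad\sup_kI_{s_n}(f_k)<\infty.$$
Then some spanning compact set of dimension at least $s^*$ is contained in a member of every $\mathcal K_n$.
\end{lemma}

\begin{proof} For $t<s_n$, pairs at distance less than $r$ contribute $O(r^{s_n-t})$ to $I_t(f_k)$. Hence $I_t(f_k)\to I_t(f)$. Take nonzero bump functions $\chi_1,\dots,\chi_d\ge0$ in $U$ such that any points chosen one from each support are linearly independent, and put $f^0=\sum\chi_i$. Choose $f^n$ among the approximants of $f^{n-1}$ for the index $n$, so that
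$$\int f^n<2\int f^0,\qquad\int\chi_if^n>\frac12\int\chi_if^0,\qquad I_{s_m}(f^n)<I_{s_m}(f^m)+1\quad(1\le m<n).$$
A weak limit point of $(f^n)$ has finite $s_m$-energy for every $m$ and charges each $\spt\chi_i$. Its support is the required set.
\end{proof}

Consider a sequence of probability measures $\nu_k$ with continuous densities, supported in a fixed ball. Call it a \emph{$t$-pattern} if $\sup_kI_t(\nu_k)<\infty$ and $\nu_k$ converges weakly to a density $\nu_\infty$ which is continuous and positive on $U$. In that case $f\nu_k/\nu_\infty\to f$ weakly, with bounded $t$-energy. By Lemma \ref{glue} with $\mathcal K_n=\{K:\Leb(\V(K))\le\frac1n\}$, it suffices to find, for each $t<2-\frac1{\sqrt d}$, a $t$-pattern with $\Leb(\V(\spt\nu_k))\to0$.

For a large integer $q$, let $P_q$ be the set of $w\in q^{-1}\Z^d\cap[1,2)^d$ such that $qw$ is primitive. As is well known, $\#P_q\gtrsim q^d$, and $P_q$ equidistributes in the cube as $q\to\infty$.

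\begin{lemma}\label{line} Let $0<\sigma\le\frac{d-1}2$, $h^\sigma=q^{-d}$ and $h\le\rho\le1$. Let $\ell$ be a line parallel to some $w'\in P_q$. In a unit cube, a translate of $q^{-1}\Z^d$ has $\lesssim\rho^\sigma q^d$ points within $O(\rho)$ of $\ell$.
\end{lemma}

\begin{proof} Let $c$ be a small constant. If $\rho\ge cq^{-2}$, the proportion of such points is $\lesssim\max\{\rho,q^{-1}\}^{d-1}\lesssim\rho^{(d-1)/2}\le\rho^\sigma$. Otherwise, let $v$ be the difference of two such points. The entries of $v\wedge w'$ lie in $q^{-2}\Z$ and are $O(\rho)$, so they vanish. Thus $v\in\Z w'$, and there are $O(1)\lesssim\rho^\sigma q^d$ points.
\end{proof}

Fix a rational $\sigma>0$ with $t-1<\sigma<1-\frac1{\sqrt d}$. Choose a rational $\beta$ close to $\sqrt d$, and then a large integer $M$, so that $\sigma+\beta<d$ and
\begin{equation}\label{budget}
\gamma+\sigma+\frac\beta{2d}<1,\qquad\text{where }\gamma=\frac1{2\beta}+\frac\beta M.
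\end{equation}
Put $a_j=(\sigma+\beta j/M)/d<1$ for $0\le j<M$. Let $h\to0$ through values for which $q=h^{-a_0}$ and $h^{-\beta/(Md)}$ are integers. Put $\delta=h^M$, and let $\tau\in[\delta^\gamma,2\delta^\gamma]$. Let $\nu$ be the law of
$$y=gp+\delta\zeta,\qquad p=\sum_{j=0}^{M-1}h^jw_j.$$
Here $g$ is uniform on the geometric progression $e^{\tau\Z}\cap[1,e]$, $w_0$ is uniform on $P_q$, and $w_j$ is uniform on $h^{a_j}\Z^d\cap[0,1)^d$ for $j\ge1$. The vector $\zeta$ has a fixed continuous density supported in the unit ball, and all these are independent. In the weak limit, $\log g$ and $p$ are uniform on $[0,1]$ and $[1,2]^d$, which gives a density that is continuous and positive on $U$.

We first count volumes. By multilinearity, the determinant of $d$ values of $p$ is $\sum_{J<M}h^Jk_J+O(\delta)$, where $k_J$ is bounded and lies in $h^{\sigma+\beta J/(Md)}\Z$. The sum therefore takes $\lesssim\delta^{-\sigma-\beta/(2d)}$ values. A product of $d$ values of $g$ takes $\lesssim\delta^{-\gamma}$ values. By (\ref{budget}),
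$$\Leb(\V(\spt\nu))\lesssim\delta^{1-\gamma-\sigma-\beta/(2d)}\to0.$$

It remains to bound the energy. Choose $\tau$ uniformly at random, and let $y,y'$ be independent copies with the same $\tau$. We claim that
\begin{equation}\label{close}
\operatorname{Prob}(|gp-g'p'|\lesssim r)\lesssim r^{1+\sigma},\qquad\delta\le r\le1.
\end{equation}
Write $r=\delta^z=h^j\rho$ with $0\le j<M$ and $h\le\rho\le1$. Fix $p'$ and reveal $w_0,w_1,\dots$ in turn. There are two cases.

(a) $g=g'$, which has probability $\lesssim\delta^\gamma$. Then $|p-p'|\lesssim r$. This confines each $w_i$, $i<j$, to a ball of radius $O(h)$, and $w_j$ to a ball of radius $O(\rho)$. The probability of that is
$$\lesssim h^{d(a_0+\dots+a_{j-1})}\rho^{da_j}\le\delta^{\sigma z+\beta z^2/2-\beta/M}.$$
Since $\frac1{2\beta}+\frac{\beta z^2}2\ge z$, this case contributes $\lesssim r^{1+\sigma}$.

(b) $g\ne g'$. Then $\log(g/g')=k\tau$ with $k\neq0$, and each $k$ has probability $\lesssim\delta^\gamma$. After averaging in $\tau$, the density of $\log(g/g')$ at $v$ is $\lesssim\sum|k|^{-1}\lesssim1$, the sum being over $|v|/2\le|k|\delta^\gamma\le|v|$. So, for fixed $p,p'$, the event in (\ref{close}) has probability $\lesssim r$. It also requires $\dist(p,\R p')\lesssim r$. As $p'=w_0'+O(h)$, this confines each $w_i$, $i<j$, to within $O(h)$ of a line parallel to $w'_0$, and $w_j$ to within $O(\rho)$ of such a line. Each $h^{a_i}\Z^d$ is a union of translates of $q^{-1}\Z^d$, so Lemma \ref{line} bounds the probability of this by $Ch^{\sigma j}\rho^\sigma=Cr^\sigma$.

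This proves (\ref{close}). For $r<\delta$ the term $\delta\zeta$ supplies a further factor $(r/\delta)^d$, so $\operatorname{Prob}(|y-y'|\le r)\lesssim r^{1+\sigma}$ for all $r$. Hence $I_t(\nu)\lesssim1$ for some $\tau$, and Thm. \ref{example} follows.

\section{Proof of Theorem \ref{pinned}}\label{secpinned}

We begin with a reduction that serves for all three positive results. Let $E$ be spanning, and let $1<s<s'<\min\{2,\hde\}$. Put
$$\sigma=s-1,\qquad\kappa=2-s=1-\sigma.$$
Take a nonzero measure $\mu$, compactly supported in $E\setminus\{0\}$, which is $s'$-Frostman, that is, $\mu(B(x,r))\lesssim r^{s'}$. Restrict $\mu$ to a linear subspace of least dimension among those of positive measure. This dimension is at least $2$. Points of $E$ completing the subspace to $\R^d$ may be fixed as columns of the determinant, which only multiplies volumes in the subspace by a nonzero constant. Our thresholds do not increase when $d$ decreases (a planar case of Thm. \ref{three} being covered by Thm. \ref{pinned}). So we may assume that $\mu$ vanishes on all proper linear subspaces.

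After a linear change of variables, $\spt\mu$ contains the standard basis. Let $\mu_i$ be the normalized restriction of $\mu$ to a ball of small radius $c=c(d)$ about the $i$th basis vector. Put
$$\PP=\mu_1\times\dots\times\mu_d,\qquad\Pi^l=\operatorname{span}\{x^k:k\ne l\}.$$
We need \cite[Thm. 4.4 and Lemma 4.7]{BOZ}, in the form recorded in \cite[Lemma 2.3]{BFIOP}.

\begin{theorem}\cite{BOZ} Let $\nu_1,\dots,\nu_n$ be compactly supported $t$-Frostman probability measures on $\R^n$, $n\ge2$, which vanish on affine hyperplanes. Assume that any points chosen one from each support are affinely independent. Let $0<\sigma<\min\{t,1\}$ and $\epsilon>0$. Then there is $C$ such that, for all $n$-tuples outside a set of $\nu_1\times\dots\times\nu_n$ measure $\epsilon$, the $r$-neighborhood of their affine span has $\nu_i$ measure at most $Cr^\sigma$ for all $i$ and $r$.
\end{theorem}

The central projections of the $\mu_i$ to the hyperplane $\{u:\sum u_k=1\}$ are $(s'-1)$-Frostman. Apply the theorem to every $d-1$ of them, with $\epsilon=\frac1{2d}$. We obtain a compact set $G\subset\spt\PP$ with $\PP(G)>0$ such that
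\begin{equation}\label{thin}
\mu_i\{u:\dist(u,\Pi^l)\le r\}\lesssim r^\sigma\qquad\text{for }(x^1,\dots,x^d)\in G,\ i\ne l.
\end{equation}
For $d=2$, this is just the Frostman bound for the projected measures.

By (\ref{thin}), the distribution of $\Pi^1$ under $\PP|_G$ is $(d-1)\sigma$-Frostman. Falconer's theorem \cite{Fal82} says that the unit vectors $n$ with $\Leb(n\cdot E)=0$ form a set of dimension at most $d-\hde<d-s$. If $s>2-\frac1d$, then $(d-1)\sigma>d-s$, so the normal to some $\Pi^1$ is not exceptional. This proves the first assertion.

For the second, let $1<s=1+\sigma<2-\frac1d$ and $\delta=q^{-d/\sigma}$, with $q\to\infty$. Let $\nu'$ be the law of $gw+\delta\zeta$, where $\log g$ is uniform on $[0,1]$ and $w$ is uniform on $P_q$. Let $\nu''$ be the law of $w+\delta\zeta$, where $w$ is uniform on $\tilde q^{-1}\Z^d\cap[2,3)^d$ and $\tilde q=\lceil\delta^{-s/d}\rceil$. For either measure, two independent points are within $r$ of each other with probability $\lesssim r^s$; for $\nu'$, use Lemma \ref{line} with $h=\delta$. So both are $t$-patterns for every $t<s$.

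Fix $x^2,\dots,x^d\in\spt\nu'$. For $y\in\spt\nu''$, the number $\det(y,x^2,\dots,x^d)$ lies within $O(\delta)$ of $g_2\cdots g_d\,q^{1-d}\tilde q^{-1}\Z$. These numbers therefore fill a set of measure $\lesssim\delta^{1-\sigma-1/d}$, which tends to $0$.

Let $B_n$ list the closed balls with rational center and radius, each infinitely often. Let $\mathcal K_n$ consist of the compact sets $K$ such that
$$\Leb(\{\det(y,x^2,\dots,x^d):y\in K\cap B_n\})\le1/n\quad\text{for all }x^2,\dots,x^d\in K\setminus2B_n.$$
Let $0\le\chi\le1$ be continuous, equal to $1$ near $B_n$ and supported in $2B_n$. The functions $f\chi\nu''/\nu''_\infty+f(1-\chi)\nu'/\nu'_\infty$ verify the hypothesis of Lemma \ref{glue} with $s^*=2-\frac1d$. Let $E$ be the resulting set. Given $x^2,\dots,x^d\in E$, the other points of $E$ are covered by the balls $B_n$ for which $2B_n$ contains none of the $x^j$. Hence the pinned volume set is null. By the first assertion, $\hde$ is exactly $2-\frac1d$. This completes the proof.

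\section{Reduction to an entropy inequality}

We keep the measures $\mu_i$ and the set $G$ of Section \ref{secpinned}. In view of Thm. \ref{pinned}, two cases of Thms. \ref{three} and \ref{high} remain:
\begin{equation}\label{cases}
d=3,\ \ \sigma>\tfrac12;\qquad\text{and}\qquad d>36,\ \ \kappa=\tfrac1{6\sqrt d}.
\end{equation}
Identify $\Pi^l=\{u:u_l=\sum_{k\ne l}\xi_ku_k\}$ with the small vector $\xi$. Let $\hat x^i$ be the multiple of $x^i$ whose $i$th coordinate is $1$. If $W=(x^k)_{k\in S}$, let $\pi_W$ be the projection along the span of $W$ onto $\{u:u_k=0,\ k\in S\}$.

A \emph{cube of size $r$} is a dyadic cube with side in $(r/2,r]$. Let $G_r$ be the union of the cubes of size $r$ in $\R^{d^2}$ that meet $G$. From now on $\delta\to0$ along a sequence. A \emph{configuration} is a sequence of sets $\Omega\subset G_{\delta^2}$, each a union of cubes of size $\delta^2$, with $\PP(\Omega)=\delta^{o(1)}$. A \emph{variable} is a function of $x=(x^1,\dots,x^d)$, always evaluated after rounding $x$ to the corner of its cube of size $\delta^2$. In particular it takes at most $\delta^{-O(1)}$ values. For a variable $F$ with values in a Euclidean space and $0\le z\le1$, let $[F]_z$ be the cube of size $\delta^z$ that contains $F$.

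Given a variable $F$, discard its level sets of measure less than $\delta^C$, with $C$ large, and sort the others by their dyadic measure. Passing to the heaviest class and to a subsequence, we obtain a smaller configuration and a number $\HH(F)$ such that
\begin{equation}\label{uniform}
\PP(F=F(x))=\delta^{\HH(F)+o(1)}\quad\text{uniformly for }x\in\Omega.
\end{equation}
A diagonal argument achieves this for countably many variables and their finite tuples. Such refinements do not change the numbers already defined, and we make them without comment when new variables appear. Put
$$\HH(F\mid V)=\HH(F,V)-\HH(V),\qquad\II(F;F'\mid V)=\HH(F\mid V)-\HH(F\mid F',V).$$

By (\ref{uniform}), $F$ takes $\delta^{-\HH(F)+o(1)}$ values on $\Omega$. Moreover, $\HH(F)$ is the limit of the Shannon entropy of $F$ under $\PP(\,\cdot\mid\Omega)$, divided by $\log\frac1\delta$. So all Shannon inequalities hold for $\HH$. Again by (\ref{uniform}), $\II(F;F'\mid V)=0$ if $F$ and $F'$ are independent given $V$ under $\PP$. We say that $V$ \emph{determines} $F$ if each value of $V$ allows $O(1)$ values of $F$; then $\HH(F\mid V)=0$. Entropies are Lipschitz functions of the scales $z$, and dyadic cubes are nested, so (\ref{uniform}) for rational scales gives it uniformly for all scales.

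Define
$$e_i(z)=\HH([x^i]_z),\qquad b_i(z)=\HH([\hat x^i]_z),\qquad p_i^l(z)=\HH([\Pi^l]_z\mid x^k,\ k\ne i,l)\quad(i\neq l).$$
These functions are nondecreasing and vanish at $0$. Each $p_i^l$ is $1$-Lipschitz, since $\Pi^l$ moves in a pencil when only $x^i$ varies. The Frostman condition and (\ref{thin}) give
\begin{equation}\label{basic}
e_i(z)\ge sz,\qquad b_i(z)\ge\sigma z,\qquad p_i^l(z)\ge\sigma z.
\end{equation}
Both theorems reduce to the following statement.

\begin{proposition}\label{key} Assume one of the cases in (\ref{cases}). For any configuration, one can renumber the indices and choose $m\in\{2,d\}$, in a way that depends only on $b_1,\dots,b_d$, so that
\begin{equation}\label{goal}
\HH([\pi_Wx^1]_1\mid W)+\HH([\Pi^1]_1\mid W)>m,\qquad W=(x^{m+1},\dots,x^d).
\end{equation}
\end{proposition}

Let $\nu_A$ denote the image of $\PP|_A$ under the determinant. Assuming the proposition, we show that $\nu_G$ is absolutely continuous. This suffices, because $\nu_G$ is nonzero and is carried by $\V(E)$.

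Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1,1]$ and $\spt\widehat\phi\subset[-2,2]$. Put $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$, $\psi=\phi_\delta-\phi_{\delta^{1-\eta}}$, and
$$\mathcal E(A)=\|\nu_A*\psi\|_1-2\|\phi\|_1\PP(A\setminus G_{\delta^2}).$$

\begin{lemma}\label{decay} There is $\eta\in(0,\frac12)$ such that $\mathcal E(A)\le\delta^\eta$ for all small $\delta$ and all dyadic cubes $A\subset\R^{d^2}$ of side at least $\delta$.
\end{lemma}

\begin{proof} Otherwise there is a sequence with $\eta\to0$, $\delta\to0$ and $\mathcal E(A)\ge\delta^{o(1)}$. The functional $\mathcal E$ is subadditive under partitions, and $\mathcal E(A')\lesssim\PP(A'\cap G_{\delta^2})$ for every $A'$. So we can pigeonhole inside $A$ as above while retaining $\mathcal E(A)\ge\delta^{o(1)}$, and $A\cap G_{\delta^2}$ is then always a configuration.

Do this first for the variables $[\hat x^i]_z$. The set $A$ remains a product set, and the functions $b_i$ are now fixed. Choose the numbering and $m$ by Proposition \ref{key}. Next arrange that, on $A$, the conditional probabilities given $W$ of the values of $[\pi_Wx^1]_1$ and $[\Pi^1]_1$ are $\delta^{\alpha+o(1)}$ and $\delta^{\beta+o(1)}$. By (\ref{goal}), $\alpha+\beta>m$.

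For fixed $W$, the section of $A$ is the product of a set of $x^1$ and a set of $(x^2,\dots,x^m)$. The determinant equals $n\cdot\pi_Wx^1$, where $n\in\R^m$ does not depend on $x^1$ and has length comparable to $1$. The direction of $n$ corresponds to $\Pi^1$ in a bi-Lipschitz way. Let $\rho$ and $\Lambda$ be the distributions of $\pi_Wx^1$ and $n$ on the two factors, and let $\nu$ be that of the determinant. Then
$$\|\nu*\psi\|_2^2\lesssim\int\!\!\int_{\delta^{\eta-1}\le|t|\le2/\delta}|\widehat\rho(tn)|^2\,dt\,d\Lambda(n).$$
The image of $dt\,d\Lambda$ under $(t,n)\mapsto tn$, in this range of $t$, gives mass at most $\delta^{\beta-o(1)}$ to each unit ball. Since $\rho$ has bounded support, $|\widehat\rho|^2\lesssim|\widehat\rho|^2*\chi$ for a fixed rapidly decreasing $\chi$. Also, $\rho$ gives mass at most $\delta^{\alpha-o(1)}$ to each $\delta$-ball. Therefore
$$\|\nu*\psi\|_2^2\lesssim\delta^{\beta-o(1)}\int_{|\xi|\lesssim1/\delta}|\widehat\rho(\xi)|^2d\xi+\delta\lesssim\delta^{\alpha+\beta-m-o(1)}+\delta.$$
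As $\nu$ has bounded support, $\|\nu*\psi\|_1\lesssim\|\nu*\psi\|_2+\delta$. Integrating in $W$ contradicts $\mathcal E(A)\ge\delta^{o(1)}$.
\end{proof}

Let $\delta_n=2^{-(1-\eta)^{-n}}$, $r_n=\delta_n^{\eta/(2d^2)}$ and $A_n=G_{r_n}$. The sets $A_n$ decrease to $G$, and $A_n$ consists of $\lesssim\delta_n^{-\eta/2}$ cubes. There is a fixed $k$ with $A_{n+k}\subset G_{\delta_n^2}$ for all $n$. Put $f_n=\nu_{A_n}*\phi_{\delta_n}$. Since $\delta_{n-1}=\delta_n^{1-\eta}$, Lemma \ref{decay} gives, for large $n$,
$$\|f_n-f_{n-1}\|_1\lesssim\delta_n^{\eta/2}+\PP(A_n\setminus A_{n+k})+\PP(A_{n-1}\setminus A_n).$$
The right side is summable, so $f_n$ converges in $L^1$. It also converges weakly to $\nu_G$, which is therefore absolutely continuous.

\section{Proof of Theorem \ref{three}}

We must prove Proposition \ref{key} for $d=3$. The tools are set up for all $d\ge3$, since the next section needs them too. The first is a form of the rectangle property familiar from communication complexity.

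\begin{lemma}\label{rect} Let $y=(y^1,\dots,y^n)$ consist of variables that are independent given $V$. Let $F=F(V,y)$ take values in cubes of one size. Suppose that, whenever $y$ and $y'$ have the same $V$ and $F$, replacing one entry of $y$ by that of $y'$ moves $F$ by $O(1)$ cubes. Then
$$\HH(F\mid V)=\sum_k\HH(F\mid V_k),\qquad V_k=(V,(y^j)_{j\ne k}).$$
\end{lemma}

\begin{proof} We have $\HH(F\mid V)=\sum_k\II(F;y^k\mid V,y^1,\dots,y^{k-1})$. By independence, the $k$th term is at most $\II(F;y^k\mid V_k)=\HH(F\mid V_k)$. Conversely, let $N_k(x)$ be the conditional probability, given $V_k$, that $F$ lies within $O(1)$ cubes of $F(x)$. The hypothesis gives $\PP(F=F(x)\mid V)\le\prod_kN_k(x)$. Each ratio $N_k(x)/\PP(F=F(x)\mid V_k)$ has expectation $O(1)$, so all of them are at most $\delta^{-o(1)}$ at some $x\in\Omega$. Now apply (\ref{uniform}).
\end{proof}

In particular $\HH([\Pi^1]_1)=\sum_{i\ge2}p_i^1(1)$. Since $e_1(1)>1$, we see that
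\begin{equation}\label{full}
\text{if $p_i^1(1)=1$ for all $i\ge2$, then (\ref{goal}) holds with $m=d$.}
\end{equation}
For $m=2$, put $W=(x^3,\dots,x^d)$ and $h(z)=\HH([\pi_Wx^1]_z\mid W)$. Then (\ref{goal}) reads $h(1)+p_2^1(1)>2$. For $r\le z$,
\begin{equation}\label{radial}
\begin{aligned}
h(z)-h(r)&\ge\HH([\pi_Wx^1]_z\mid[x^1]_r,W)\\
&\ge\HH([\Pi^2]_z\mid[x^1]_r,W)+\HH([x^1]_z\mid[\hat x^1]_z,[x^1]_r).
\end{aligned}
\end{equation}
Indeed, given $W$, each of $[\pi_Wx^1]_z$ and $[\hat x^1]_z$ determines $[\Pi^2]_z$, and together they determine $[x^1]_z$.

We now recall the Furstenberg set estimate. A dyadic $\rho$-tube is the union of the lines whose slope and intercept lie in a dyadic $\rho$-square in $[-1,1]\times\R$, and we identify it with that square. A nonempty family of $\rho$-squares is a $(\rho,t,C)$-set if each ball of radius $r\ge\rho$ meets at most a proportion $Cr^t$ of them. Put
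$$\Gamma_\theta(\tau)=\min\Big\{\tau,\frac{\tau+\theta}2,1\Big\}.$$

\begin{theorem}\label{renwang}\cite[Thm. 4.1]{RW} Given $0<\theta\le1$, $0<\tau\le2$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for small dyadic $\rho$. Let $\mathcal P$ be a $(\rho,\tau,\rho^{-\eta})$-set of dyadic squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\rho,\theta,\rho^{-\eta})$-set of $M$ dyadic tubes meeting $p$. Then $\#\bigcup_p\mathcal T(p)\gtrsim M\rho^{-\Gamma_\theta(\tau)+\epsilon}$.
\end{theorem}

\begin{lemma}\label{furst} Let $P$, $L$, $V$ be variables, where $P$ is a point in a bounded part of $\R^2$ and $L\ni P$ is a line of slope $a\in[-1,1]$. Put $f(z)=\HH([P]_z\mid V)$. Let $0\le u<v\le1$, $\tau\ge0$ and $\theta>0$. Suppose that
$$f(u+t)-f(u)\ge\tau t\quad\text{and}\quad\HH([a]_t\mid[P]_v,V)\ge\theta t\qquad(0\le t\le v-u).$$
Then $\II([P]_v;[L]_v\mid[P]_u,V)\ge\Gamma_\theta(\tau)(v-u)$.
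\end{lemma}

\begin{proof} We may assume $\tau>0$. Put $U=([P]_u,V)$ and rescale $[P]_u$ to $[0,1)^2$. Then $[P]_v$ becomes a dyadic square $p$ of side $\rho=\delta^{v-u+o(1)}$, and $L$ falls in a dyadic $\rho$-tube $T$. Keep those level sets of $(U,p)$ on which $\Omega$ has conditional probability at least $\PP(\Omega)/2$. They contain at least half of $\Omega$, so we can fix a value of $U$ for which they have conditional probability $\delta^{o(1)}$.

Let $\mathcal P$ be the squares kept, and let $\mathcal T(p)$ be the tubes that occur on $\Omega$ together with $U$ and $p$. By (\ref{uniform}),
$$\#\mathcal P=\delta^{-\HH(p\mid U)+o(1)},\quad\#\mathcal T(p)=\delta^{-\HH(T\mid U,p)+o(1)},\quad\#\bigcup_p\mathcal T(p)\le\delta^{-\HH(T\mid U)-o(1)}.$$
In the same way, a square of size $\delta^t$ contains at most a proportion $\delta^{f(u+t)-f(u)-o(1)}$ of $\mathcal P$. An interval of size $\delta^t$ contains the slopes of at most a proportion $\delta^{\theta t-o(1)}$ of $\mathcal T(p)$. Trim the $\mathcal T(p)$ to a common cardinality and apply Thm. \ref{renwang}. This gives $\II(p;T\mid U)\ge\Gamma_\theta(\tau)(v-u)$. Finally, $U$ and $[L]_v$ determine $T$.
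\end{proof}

We use the lemma in integrated form. Let $f$ be nondecreasing and Lipschitz on a closed interval, and let $\check f$ be its greatest convex minorant. Call $z$ a \emph{contact point} if $f(z)=\check f(z)$. The endpoints are contact points, and $\check f$ is affine near any point that is not one. Suppose that a function $F$ satisfies $F(v)-F(u)\ge\Gamma_\theta(\tau)(v-u)$ whenever $\tau\ge0$ and $f(u+t)-f(u)\ge\tau t$ for $0\le t\le v-u$. Then
\begin{equation}\label{integral}
F(v)-F(u)\ge\int_u^v\Gamma_\theta(\check f')\qquad\text{for all contact points }u<v.
\end{equation}
To see this, cut $[u,v]$ at the contact points where $\check f'$ passes a multiple of $\epsilon$, add the inequalities for the pieces, and let $\epsilon\to0$.

Points and lines arise as follows. For distinct $i,j,l$, let $V=(x^k)_{k\ne i,j,l}$ and $v=\pi_Vx^i$. Since $v\in\Pi^l$,
\begin{equation}\label{plane}
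X=(v_j/v_i,\,v_l/v_i)\quad\text{lies on the line}\quad X_2=\xi_jX_1+\xi_i.
\end{equation}
Given $V$, this line corresponds to $\Pi^l$ in a bi-Lipschitz way. If $x^i$ is also given, the line is parametrized by its slope $\xi_j$. If $x^j$ is given instead, then $\xi_j$ is an affine function of $\xi_i$ with slope $O(c)$.

\medskip

Now let $d=3$, so that $V$ is empty and $X$ is just $\hat x^i$. Fix distinct $i,j,l$. For $0\le r\le z\le1$, put
$$f_r(z)=\HH([\hat x^i]_z\mid[x^i]_r),\qquad F_r(z)=\HH([\Pi^l]_z\mid[x^i]_r,x^j).$$
Thus $f_r(r)=F_r(r)=0$, $f_0=b_i$ and $F_0=p_i^l$. The variables $[\hat x^i]_u$ and $x^j$ determine $[\Pi^l]_u$, and $x^j$ is independent of $x^i$. So, for $r\le u<v$,
$$F_r(v)-F_r(u)\ge\HH([\Pi^l]_v\mid[\hat x^i]_u,[x^i]_r,x^j)\ge\II([\hat x^i]_v;[\Pi^l]_v\mid[\hat x^i]_u,[x^i]_r).$$
Moreover, $\HH([\xi_j]_t\mid x^i)=p_j^l(t)\ge\sigma t$. By Lemma \ref{furst}, (\ref{integral}) holds for $f_r$ and $F_r$ on $[r,1]$, with $\theta=\sigma$.

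Let $r^+$ be the largest point of $[r,1]$ at which $(1+\kappa)z-f_r(z)$ is maximal. It is a contact point, with $\check f_r'\le1+\kappa$ to its left and $\check f_r'\ge1+\kappa$ to its right. We have $\Gamma_\sigma(\tau)\ge\tau-\kappa$ for $\tau\le1+\kappa$, and $\Gamma_\sigma(\tau)=1$ for $\tau\ge1+\kappa$. Hence
\begin{equation}\label{split}
F_r(r^+)\ge f_r(r^+)-\kappa(r^+-r),\qquad F_r(1)-F_r(r^+)\ge1-r^+.
\end{equation}
Let $z_i$ be the point $r^+$ for $r=0$, and put
$$D_i=\tfrac12\big((1+\kappa)z_i-b_i(z_i)\big)\ge0.$$
This number depends only on $b_i$. By (\ref{basic}), $\check b_i'\ge\sigma$, so $\Gamma_\sigma(\check b_i')=\frac12(\check b_i'+\sigma)$ on $[0,z_i]$. From (\ref{integral}) and (\ref{split}),
\begin{equation}\label{defect}
p_i^l(z_i)\ge z_i-D_i,\qquad p_i^l(1)\ge1-D_i.
\end{equation}

If all the $D_i$ vanish, then (\ref{full}) applies. Otherwise, number the indices so that $D_1$ is largest; then $z_1>0$. Take $m=2$ and $(i,j,l)=(1,3,2)$. Inequality (\ref{radial}) becomes
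\begin{equation}\label{radial3}
h(z)-h(r)\ge F_r(z)+\big(e_1(z)-e_1(r)-f_r(z)\big),
\end{equation}
and the term in parentheses is nonnegative. Put $\Theta(z)=h(z)-e_1(z)+\kappa z$. By (\ref{radial3}) and (\ref{split}), $\Theta(r^+)\ge\Theta(r)$ for every $r$. By (\ref{radial3}) and (\ref{defect}),
$$\Theta(z_1)\ge z_1-D_1-b_1(z_1)+\kappa z_1=D_1.$$
Let $r$ be the largest point of $[z_1,1]$ with $\Theta(r)\ge D_1$. Then $r^+=r$, so $h(1)-h(r)\ge F_r(1)\ge1-r$. Consequently
$$h(1)\ge D_1+e_1(r)-\kappa r+1-r\ge1+D_1+(\sigma-\kappa)r.$$
On the other hand, $p_2^1(1)\ge1-D_2\ge1-D_1$. Since $r>0$ and $\sigma>\frac12>\kappa$, we obtain $h(1)+p_2^1(1)>2$. This proves Proposition \ref{key} for $d=3$, and with it Thm. \ref{three}.

\section{Proof of Theorem \ref{high}}

Here $d>36$ and $\kappa=\frac1{6\sqrt d}$. We start with a version of Kaufman's double counting argument \cite{Kau}.

\begin{lemma}\label{kaufman} Let $i\ne l$, $W=(x^k)_{k\ne i,l}$ and $\varphi=\min_{k\ne i,l}p_k^l$. For $0\le u\le Z\le1$,
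\begin{align}
\HH([\Pi^l]_Z\mid[\hat x^i]_u,W)&\ge\min_{u\le z\le Z}\big(b_i(z)-b_i(u)+\varphi(Z-z)\big),\label{ka}\\
\HH([\pi_Wx^i]_Z\mid[x^i]_u,W)&\ge\min_{u\le z\le Z}\big(e_i(z)-e_i(u)+\varphi(Z-z)\big).\label{kb}
\end{align}
\end{lemma}

\begin{proof} Let $\alpha$ be the left side of (\ref{ka}). Draw $W$ and two copies $y,y'$ of $x^i$ independently. Consider the event that $(y,W)$ and $(y',W)$ both extend to points of $\Omega$ and give the same $[\hat x^i]_u$ and $[\Pi^l]_Z$. By Cauchy--Schwarz and (\ref{uniform}), it has probability at least $\delta^{b_i(u)+\alpha+o(1)}$.

Split the event dyadically according to $|\hat y-\hat y'|\approx\delta^z$, $u\le z\le Z$, where $z=Z$ includes all closer pairs. The pairs $(y,y')$ that occur for a given $z$ have measure at most $\delta^{b_i(z)-o(1)}$. It suffices to show that, for each of them, the admissible $W$ have measure at most $\delta^{\varphi(Z-z)-o(1)}$. We may assume that $\rho=\delta^{Z-z}$ is small.

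The unit vector $v$ in the direction of $\hat y-\hat y'$ is within $O(\rho)$ of $\Pi^l=\operatorname{span}(y,W)$. Thus $v=c_i\hat y+\sum_{k\ne i,l}c_kx^k+O(\rho)$. As $v_i=0$, we have $|c_k|\gtrsim1$ for some $k\ne i,l$. Then $y$, $v$ and the entries of $W$ other than $x^k$ determine $[\Pi^l]_{Z-z}$. By (\ref{uniform}), this confines $x^k$ to a set of measure at most $\delta^{p_k^l(Z-z)-o(1)}$. Summing over $k$ proves (\ref{ka}).

The proof of (\ref{kb}) is the same with $y-y'$ in place of $\hat y-\hat y'$. In that case $v$ is within $O(\rho)$ of the span of $W$, so we can take $c_i=0$.
\end{proof}

Let $w$ be the largest $z\in[0,1]$ such that $b_i(z)\le\frac32z$ for some $i$. Put
$$N=1+\sqrt d,\qquad\theta=\frac1{6d},\qquad D=\kappa Nw=\Big(\kappa+\frac16\Big)w.$$
The next lemma is the source of the factor $\sqrt d$. Its proof is modeled on the addition of Schnirelmann densities in Mann's theorem.

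\begin{lemma}\label{growth} We have $p_i^l(z)\ge z-D$ for all $i\ne l$ and $0\le z\le1$.
\end{lemma}

\begin{proof} Fix $l$, and write $\Pi=\Pi^l$ and $p_i=p_i^l$. By (\ref{basic}), it suffices to show that no $p_i$ has derivative less than $1$ at a point $Z$ with $Nw<Z<1$. Fix such a $Z$ and put $u=Z/N>w$.

\emph{Step 1: points spread along lines.} Let $i\ne l$ and $W=(x^k)_{k\ne i,l}$. We have $b_i(z)\ge\frac32z$ for $z\ge u$. So the chain rule and (\ref{ka}) give
\begin{align*}
\HH([\hat x^i]_u\mid[\Pi]_Z,W)&=b_i(u)+\HH([\Pi]_Z\mid[\hat x^i]_u,W)-p_i(Z)\\
&\ge\min_{u\le z\le Z}\big(\tfrac32z+\sigma(Z-z)\big)-Z=\big(\tfrac12+\kappa-\kappa N\big)u=\frac u3.
\end{align*}
Given $W$, the vector $\hat x^i$ is a Lipschitz function of the $d-2$ points $X$ in (\ref{plane}), one for each $j\ne i,l$. To see this, expand $x^i$ in the basis formed by $W$ and the $i$th and $l$th standard vectors, with coefficients $c_k$. The point $X$ for the index $j$ records $c_j/c_i$ and $c_l/c_i$.

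By subadditivity of entropy, there is therefore $j=j(i)$ such that, with $X$ and $V$ as in (\ref{plane}), the nondecreasing function
$$q(z)=\HH([X]_z\mid[\Pi]_Z,V)$$
satisfies $q(u)\ge\frac u{3d}=2\theta u$. Let $z_0=z_0(i)$ minimize $q(z)-\theta z$ on $[0,u]$. The minimum is at most $0$, while $q(z)-\theta z\ge0$ on $[u,2u]$. Thus
\begin{equation}\label{spread}
q(z_0+t)-q(z_0)\ge\theta t\qquad(0\le t\le u).
\end{equation}

\emph{Step 2: gaps deepen.} For $0<z\le Z$ and $0<g\le1$, say that $p_i$ has a \emph{gap of depth $g$ at $z$} if
$$p_i(z)-p_i(z-t)\le(1-g)t\qquad(0\le t\le\min\{u,z\}).$$
We claim that if this holds and $z>u$, then $p_j$ has a gap of depth $\min\{1,g+\theta\}$ at $z'=z-z_0$. Here $j=j(i)$ and $z_0=z_0(i)$.

Put $Q=[X]_{z_0}$ and $V'=(Q,V)$. Rescale $Q$ to $[0,1)^2$. Then $X$ becomes a point $Y$, and the line (\ref{plane}) becomes $Y_2=T_1Y_1+T_2$ with $T_1=\xi_j$. Write $T=(T_1,T_2)$, and for $0\le r\le z'$ put
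$$f(r)=\HH([T]_r\mid V'),\qquad F(r)=\HH([\Pi]_{z_0+r}\mid x^j,V').$$
Given $x^i$ and $V'$, the variables $[T]_r$ and $[\Pi]_r$ determine each other. Given $x^j$ and $V'$, so do $[T]_r$ and $[\Pi]_{z_0+r}$.

The points $x^i$ and $x^j$ are independent given $V'$. If two pairs $(x^i,x^j)$ share $V'$ and $[T]_r$, then the point $X$ of each is within $O(\delta^{z_0+r})$ of the line of the other. Exchanging their entries $x^i$ therefore moves each line by $O(\delta^{z_0+r})$, and each $T$ by $O(\delta^r)$. Lemma \ref{rect} now gives
\begin{equation}\label{sum}
f=F+p_j,\qquad\text{and hence}\qquad F(r)=\II([T]_r;x^i\mid V').
\end{equation}
Also, $p_i(z_0+r)-F(r)=\II([\Pi]_{z_0+r};Q\mid x^j,V)$ is nondecreasing in $r$. So the gap of $p_i$ implies
\begin{equation}\label{gapF}
F(z')-F(z'-t)\le(1-g)t\qquad(0\le t\le\min\{u,z'\}).
\end{equation}

We apply Lemma \ref{furst} in the dual plane, conditioning on $V'$. There the point $T$ lies on the line $T_2=-Y_1T_1+Y_2$, which is a function of $x^i$ and $V'$. Let $t\le v\le z'$ and $t\le u$. Given $V'$, the variables $[-Y_1]_t$ and $[T]_v$ determine $[X]_{z_0+t}$, and $[\Pi]_Z$ determines $[T]_v$. By (\ref{spread}),
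$$\HH([-Y_1]_t\mid[T]_v,V')\ge\HH([X]_{z_0+t}\mid[\Pi]_Z,V')\ge\theta t.$$
By (\ref{sum}), $F(v)-F(r)=\II([T]_v;x^i\mid[T]_r,V')$ for $r<v$, and this dominates the mutual information in Lemma \ref{furst}. Hence (\ref{integral}) holds for $f$ and $F$ on every interval $J=[z'-t,z']$ with $0<t\le\min\{u,z'\}$.

Let $\check f$ be the greatest convex minorant of $f$ on $J$. Then $\Gamma_\theta(\check f')\le1-g$ almost everywhere. Otherwise the reverse strict inequality would hold on a maximal interval $(v,z')$, the point $v$ would be a contact point, and (\ref{integral}) would contradict (\ref{gapF}). When $\Gamma_\theta(\tau)<1$, the number $\tau-\Gamma_\theta(\tau)$ is either $0$ or $\Gamma_\theta(\tau)-\theta$. So (\ref{sum}) and (\ref{integral}) give
$$p_j(z')-p_j(z'-t)\le\int_J\big(\check f'-\Gamma_\theta(\check f')\big)\le\max\{0,1-g-\theta\}\,t,$$
as claimed.

\emph{Step 3: iteration.} Suppose that $p_i'(Z)<1$. Since $p_i$ is $1$-Lipschitz, it has a gap of some positive depth at $Z$. As long as the current gap is at a point $z>u$, replace it by a new one as follows. If its depth is less than $1$, apply Step 2. If its depth is $1$, the function is constant on $[z-u,z]$, and so it has a gap of depth $\frac12$ at $z-\frac u2$; pass to that gap.

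The position never increases, and each move either raises the depth by $\theta$ (or to $1$) or lowers the position by $\frac u2$. The process therefore ends with a gap of some $p_k$, of depth $g$, at a point $0<z\le u$. If the second kind of move was used, then $g\ge\frac12>\kappa$. If not, there were at least $N-1=\sqrt d$ moves, because each lowers the position by at most $u$; so again $g>\sqrt d\,\theta=\kappa$. Taking $t=z$ gives $p_k(z)\le(1-g)z<\sigma z$, contrary to (\ref{basic}).
\end{proof}

We can now finish the proof. If $w=0$, then $D=0$, and Lemma \ref{growth} shows that (\ref{full}) applies. If $w>0$, number the indices so that $b_1(w)\le\frac32w$, and take $m=2$. By (\ref{radial}) with $r=0$,
$$h(w)\ge p_1^2(w)+e_1(w)-b_1(w)\ge e_1(w)+\big(\sigma-\tfrac32\big)w.$$
By the first inequality in (\ref{radial}), together with (\ref{kb}), Lemma \ref{growth} and (\ref{basic}),
$$h(1)-h(w)\ge\min_{w\le z\le1}\big(e_1(z)-e_1(w)+1-z-D\big)\ge1+\sigma w-e_1(w)-D.$$
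Adding these to $p_2^1(1)\ge1-D$, we obtain
$$h(1)+p_2^1(1)\ge2+\big(2\sigma-\tfrac32\big)w-2D=2+\big(\tfrac16-4\kappa\big)w>2,$$
since $\kappa<\frac1{36}$. This proves the remaining case of Proposition \ref{key}, and hence Thm. \ref{high}.

\begin{thebibliography}{99}

\bibitem{BFIOP} T. Borges, B. Foster, A. Iosevich, Y. Ou and E. Palsson, \emph{Pinned simplex volumes from thin sets in Euclidean spaces}, arXiv:2611.21833.

\bibitem{BOZ} P. Bright, A. Ortiz and D. Zakharov, \emph{A continuum Beck-type theorem for hyperplanes}, arXiv:2510.10907.

\bibitem{EHI} B. Erdo\u gan, D. Hart and A. Iosevich, \emph{Multiparameter projection theorems with applications to sums-products and finite point configurations in the Euclidean setting}, in Recent Advances in Harmonic Analysis and Applications, Springer, 2013.

\bibitem{Fal82} K. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika \textbf{29} (1982).

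\bibitem{Fal85} K. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985).

\bibitem{GGIP} L. Grafakos, A. Greenleaf, A. Iosevich and E. Palsson, \emph{Multilinear generalized Radon transforms and point configurations}, Forum Math. \textbf{27} (2015).

\bibitem{GIM} A. Greenleaf, A. Iosevich and M. Mourgoglou, \emph{On volumes determined by subsets of Euclidean space}, arXiv:1110.6790.

\bibitem{GIT} A. Greenleaf, A. Iosevich and K. Taylor, \emph{On $k$-point configuration sets with nonempty interior}, Mathematika \textbf{68} (2022).

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020).

\bibitem{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968).

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019).

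\bibitem{MO} A. M\'ath\'e and W. O'Regan, \emph{Discretised sum-product theorems by Shannon-type inequalities}, arXiv:2306.02943.

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint (2026), github.com/openai/math.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{Ren} K. Ren, \emph{Discretized radial projections in $\R^d$}, arXiv:2309.04097.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{SY} P. Shmerkin and A. Yavicoli, \emph{On the volumes of simplices determined by a subset of $\R^d$}, arXiv:2310.17855.

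\end{thebibliography}

\end{document}
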